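\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathscr{L}}

\title{Fat points on surfaces in $\P^3$ and Young diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take general points of multiplicity at most $4$ on a general surface
$S\subset\P^3$ of degree at least $4$. Huizenga proved that they impose the
expected number of conditions on sections of $\OO_S(e)$, with one exception.
We give a short, self-contained proof which needs no computer. It specializes
$S$ to a binomial surface and then removes boxes from Young diagrams.
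\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a general surface $S\subset\P^3_\C$ of degree $d$ and a list of
multiplicities $\Gamma=(m_1,\ldots,m_r)$. The sections of $\OO_S(e)$ vanishing
to these orders at $r$ general points form a vector space $\LL^d_e(\Gamma)$.
With $\deg\Gamma=\sum\binom{m_i+1}{2}$, counting conditions gives
$$\dim\LL^d_e(\Gamma)\geq\max\{0,\ h^0(\OO_S(e))-\deg\Gamma\},$$
and the series is \emph{special} when the inequality is strict. Exponents in
$\Gamma$ indicate repeated multiplicities.

In the plane, the special series with multiplicities at most $4$ were
classified by Mignon \cite{Mignon}. With the help of computers, the bound was
raised to $7$ by Yang \cite{Yang} and to $11$ by Dumnicki and Jarnicki
\cite{DJ}. On a fixed surface, points of bounded multiplicity give no special
series once $e$ is large, by a theorem of Alexander and Hirschowitz \cite{AH}.
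On a very general $K3$ surface, De Volder and Laface \cite{DL} conjectured a
list of all special series, and Zahariuc \cite{Zahariuc} has settled the case
of the primitive class; for quartics this is $e=1$. Our subject is the main
theorem of Huizenga's paper \cite[Theorem B]{Huizenga}, which covers every
$d\geq4$ and every $e$.

\begin{thmA}[Huizenga]
Let $d\geq4$. A series $\LL^d_e(4^a,3^b,2^c)$ is special if and only if it is
$\LL^d_2(4)$.
\end{thmA}

The proof in \cite{Huizenga} is the only one we know of. It breaks $S$ into two
surfaces, resolves the total space of the family, twists the line bundle, and
computes limit series by a theorem of Evain. This gives an induction on $d$,
which rests on a classification of special series on quadrics and cubics. That
classification \cite[Theorem 5.3]{Huizenga} comes from a computer check of
$22{,}680$ cases by Dumnicki, and its proof is omitted there.

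The proof given here has no induction on $d$ and quotes no interpolation
theorem. Its only geometric tool is the semicontinuity of the rank of a matrix.
In Section \ref{LimitSection} we see that a space of polynomials may be
replaced by a Young diagram, from which a fat point removes a corner. In
Section \ref{SurfaceSection} we specialize $S$ so that the sections of
$\OO_S(e)$ become monomials, arranged in rows of lengths
$$1,\ 2,\ 4,\ 6,\ \ldots,\ 6,\ 4,\ 2,\ 1.$$

The main idea is that an approximate answer is then enough. One quadruple
point accounts for the rows $1,2,4$ and for \emph{any} three dimensions of the
row of length $6$, which leaves the other points a margin of error of $3$ in
both directions. Three triple points can play the same role. Using both ends
gives a margin of $6$, and in Section \ref{EstimateSection} we show that
removing corners stays within this margin. A few series with $e\leq5$ are too
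small for the argument. They are all worked out in Section \ref{SmallSection},
and the theorem is proved in Section \ref{MainSection}.

Several of the tools have earlier sources. Sliding rows of monomials to an axis
is a standard degeneration; it is the compression used in OpenAI's work on
Seshadri constants, for which see Ito \cite{Ito}. Our moves on diagrams are a
variant of the reductions of Dumnicki and Jarnicki \cite{Dumnicki,DJ} and of
the box diagrams of \cite{Yang}, and iterating them resembles the Havel--Hakimi
algorithm for degree sequences. Lattice methods were applied to triple points
by Dumitrescu \cite{Dumitrescu} and Lenarcik \cite{Lenarcik}. Lemma
\ref{EndLemma} is modeled on the treatment of general simple points on a
divisor in the Horace method, as in \cite[Lemma 7]{BB}. Our treatment of double
points is in the spirit of \cite[Lemma 3.3]{Huizenga}. What we add is the
choice of surface, the use of its two ends, and the estimate that matches the
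resulting margin.

\section{Limits of spaces of polynomials}\label{LimitSection}

This section translates interpolation into operations on partitions. Throughout
the paper, multiplicities lie in $\{1,2,3,4\}$, and $x_+=\max\{x,0\}$.

Let $V\subset\C[s,t]$ be a finite-dimensional space. If $Z\subset\C^2$ is a
union of fat points with multiplicities $\Gamma$, let $V(-Z)$ be the subspace
vanishing on $Z$. Let $h(V;\Gamma)$ be the least possible dimension of $V(-Z)$.
We say that $\Gamma$ is \emph{nonspecial on $V$} if
$h(V;\Gamma)=(\dim V-\deg\Gamma)_+$.

The space $V(-Z)$ is the kernel of a matrix depending polynomially on the
points and on a basis of $V$. So the least dimension is attained for general
$Z$, and $h(V;\Gamma)$ cannot drop when $V$ is specialized. It is unchanged by
a birational change of variables, or by multiplying $V$ by a monomial. We also
have
\begin{align}
h(V';\Gamma)\leq h(V;\Gamma)&\leq h(V';\Gamma)+\dim V/V'
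 &&\text{for $V'\subset V$,}\label{sub}\\
h(V;\Gamma,\Gamma')&\leq h(V(-Z);\Gamma')
 &&\text{for $Z$ with multiplicities $\Gamma$,}\label{impose}
\end{align}
and equality holds in \eqref{impose} when $Z$ is general.

The \emph{profile} of $V$ is the sequence $\rho=(\rho_0,\rho_1,\ldots)$ in
which $\rho_l$ is the dimension of
$$V_l=\{(t^{-l}F)|_{t=0}:F\in V\text{ is divisible by }t^l\}\subset\C[s].$$
Conversely, a finite sequence $\rho$ of nonnegative integers determines the
space $M_\rho$ spanned by the monomials $s^it^l$ with $0\leq i<\rho_l$. We
write $h(\rho;\Gamma)$ for $h(M_\rho;\Gamma)$, and $|\rho|$ for $\sum\rho_l$.
The substitution $t\mapsto1/t$ shows that reversing $\rho$ does not change $h$.

A partition $\lambda=(\lambda_1\geq\lambda_2\geq\cdots)$ is a sequence of this
kind, although we number its parts from $1$. The parts are the \emph{rows} of
its Young diagram, and the parts of the conjugate partition $\lambda'$ are the
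\emph{columns}. Exchanging $s$ and $t$ gives
$h(\lambda;\Gamma)=h(\lambda';\Gamma)$.

\begin{lemma}\label{ProfileLemma}
Let $\rho$ be the profile of $V$, and let $\lambda$ be the partition obtained
by sorting $\rho$. Then
$h(V;\Gamma)\leq h(\rho;\Gamma)\leq h(\lambda;\Gamma)$.
\end{lemma}

\begin{proof}
Replace $t$ by $\eta t$ and let $\eta\to0$. The limit of $V$ is
$\bigoplus t^lV_l$. Translate $s$ so that no nonzero $V_l$ has a Wronskian
vanishing at $s=0$. Then $V_l$ has a basis vanishing there to orders
$0,1,\ldots,\rho_l-1$, so replacing $s$ by $\eta s$ gives the limit $M_\rho$.
This proves the first inequality. After exchanging $s$ and $t$, the profile of
$M_\rho$ is $\lambda'$, so the second inequality follows from the first.
\end{proof}

The \emph{row move} of multiplicity $m$ subtracts $m,m-1,\ldots,1$ from the
first $m$ parts of a partition, replaces negative entries by $0$, and sorts the
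result. The \emph{column move} does the same to the columns. A move is
\emph{full} if it removes $\binom{m+1}2$ boxes.

\begin{lemma}\label{MoveLemma}
If a move of multiplicity $m$ takes $\lambda$ to $\mu$, then
$h(\lambda;m,\Gamma)\leq h(\mu;\Gamma)$.
\end{lemma}

\begin{proof}
By conjugation it suffices to treat a row move. A point of multiplicity $m$ at
the origin removes the monomials of degree less than $m$ from $M_\lambda$. The
sorted profile of the remaining space is $\mu$. Apply \eqref{impose} and Lemma
\ref{ProfileLemma}.
\end{proof}

In particular, $\Gamma$ is nonspecial on $M_\lambda$ if some chain of moves
with multiplicities $\Gamma$ consists of full moves, or ends at the empty
partition.

\begin{example}\label{EndExample}
We will need the two equalities
$$h((1,2,4,3);4)=0\qquad\text{and}\qquad h((1,2,4,6,5);3^3)=0.$$
The first sequence sorts to $(4,3,2,1)$, which one move empties. The second
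sorts to $\lambda=(6,5,4,2,1)$. The change of variables
$s^it^j\mapsto s^jt^{i+2j}$ turns $M_\lambda$ into a space with profile
$(1,1,2,2,3,3,3,2,1)$. When sorted, this has columns $(9,6,3)$, and three column
moves of multiplicity $3$ empty it. Hence $h(\lambda;3^3)=0$.
\end{example}

The next lemma is the source of our margin of error.

\begin{lemma}\label{EndLemma}
Let $\rho=(\rho_0,\ldots,\rho_k)$ and $l\leq k$. Suppose that
$h((\rho_0,\ldots,\rho_{l-1},w);\Theta)=0$. Then for every $\Gamma$,
$$h(\rho;\Gamma,\Theta)\leq\max\bigl\{h((\rho_l,\ldots,\rho_k);\Gamma)-w,\ \
h((\rho_{l+1},\ldots,\rho_k);\Gamma)\bigr\}.$$
\end{lemma}

\begin{proof}
Let $Z$ be general with multiplicities $\Gamma$, and let $\sigma$ be the
profile of $M_\rho(-Z)$. Then $\sigma_j\leq\rho_j$ for all $j$. Considering the
members divisible by $t^j$ gives
$$\sigma_j+\cdots+\sigma_k=h((\rho_j,\ldots,\rho_k);\Gamma).$$
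The maximum in the statement is therefore
$(\sigma_l-w)_++\sigma_{l+1}+\cdots+\sigma_k$. This is the codimension of
$M_\sigma\cap M_{(\rho_0,\ldots,\rho_{l-1},w)}$ in $M_\sigma$, so by
\eqref{sub} it is at least $h(\sigma;\Theta)$. Finally,
$h(\rho;\Gamma,\Theta)\leq h(\sigma;\Theta)$ by \eqref{impose} and Lemma
\ref{ProfileLemma}.
\end{proof}

\section{A binomial surface}\label{SurfaceSection}

We now choose the surface on which all the work takes place. Fix $d\geq4$ and
$e\geq0$, and let $S_0\subset\P^3$ be given by
$$y^d=x^{d-2}zu.$$
The monomials $x^iy^jz^ku^{e-i-j-k}$ with $j<d$ are a basis of
$H^0(\OO_{S_0}(e))$. The map $(s,t)\mapsto[t:st:s^dt^2:1]$ identifies
$(\C^*)^2$ with an open subset of $S_0$, and identifies these sections with
$$V=\bigl\langle s^{j+dk}t^{i+j+2k}:\ i,j,k\geq0,\ \ j<d,\ \ i+j+k\leq e
\bigr\rangle.$$
From here on $V$ denotes this space, and $n$ is its dimension.

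Consider the tuples consisting of a surface $S$ of degree $d$ and $r$ distinct
smooth points on it. Their parameter space is smooth over the space of surfaces
and has irreducible general fiber, so it is irreducible. Since
$h^0(\OO_S(e))=n$ for every $S$, semicontinuity gives
\begin{equation}\label{specialize}
\dim\LL^d_e(\Gamma)\leq h(V;\Gamma).
\end{equation}

Let $p=(p_0,\ldots,p_{2e})$ be the profile of $V$. Exchanging $z$ and $u$ shows
that $p_l=p_{2e-l}$. For $l\leq e$, the number $p_l$ counts the solutions of
$i+j+2k=l$ with $j<d$. Separating those with $k=0$, we get
\begin{equation}\label{recursion}
p_l=p_{l-2}+\min\{d,l+1\}\qquad(0\leq l\leq e),
\end{equation}
where $p_{-1}=p_{-2}=0$. Thus, as far as the index $e$, the sequence begins
with $1,2,4,6$ and continues with
\begin{equation}\label{values}
(p_4,p_5,p_6)=(8,10,12),\quad(9,11,14),\quad(9,12,15),\quad(9,12,16)
\end{equation}
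for $d=4$, $d=5$, $d=6$ and $d\geq7$ respectively. By \eqref{recursion},
$p_l-p_{l-1}\geq p_{l-2}-p_{l-3}$, and therefore
\begin{equation}\label{growth}
p_l\geq p_{l-1}+2\quad\text{and}\quad p_l\geq2l\qquad(2\leq l\leq e).
\end{equation}
Sorting $p$ gives the partition
$$\pi=(p_e,p_{e-1},p_{e-1},p_{e-2},p_{e-2},\ldots,p_0,p_0).$$

For small $e$ we also group the monomials by their exponent of $s$. There is a
group of size $e+1-j-k$ for each pair $(j,k)$. Sorting these sizes and
conjugating gives the partition $\kappa$ with parts
$$\kappa_i=\#\{(j,k):j,k\geq0,\ \ j<d,\ \ j+k\leq e+1-i\}.$$
By Lemma \ref{ProfileLemma}, each of $h(p;\Gamma)$, $h(\pi;\Gamma)$ and
$h(\kappa;\Gamma)$ is an upper bound for $h(V;\Gamma)$.

\section{An approximate interpolation theorem}\label{EstimateSection}

The aim of this section is to bound the failure of nonspeciality for the long
rows of $\pi$. Call a partition $\lambda$ \emph{good} if every $\Gamma$
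satisfies
\begin{equation}\label{good}
h(\lambda;\Gamma)\leq\max\Bigl\{0,\ v,\ \frac{v+7}2\Bigr\},
\qquad\text{where }v=|\lambda|-\deg\Gamma.
\end{equation}

\begin{proposition}\label{GoodProp}
Let $\lambda$ consist of the first $k$ parts of $\pi$. If $k\geq4$ and
$\lambda_k\geq6$, then $\lambda$ is good.
\end{proposition}

We will use column moves until five rows remain, and row moves from then on. To
follow the row moves, it is convenient to keep the negative entries. Given a
weakly decreasing integer vector $f$ of fixed length, the \emph{signed move} of
multiplicity $m$ forms the vector $g$ with $g_j=f_j-(m+1-j)_+$, and sorts it to
obtain $f^*$. Taking positive parts turns a signed move into a row move. So if
the signed moves with multiplicities $\Gamma$ take $\lambda$ to $f$, then
\begin{equation}\label{signed}
h(\lambda;\Gamma)\leq\sum_j(f_j)_+.
\end{equation}
Say that $f$ has a \emph{gap at $i$} if $f_i-f_{i+1}\geq2$.

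\begin{lemma}\label{GapLemma}
If $f^*$ has a gap at $i$, then $f^*_1,\ldots,f^*_i$ is a rearrangement of
$g_1,\ldots,g_i$. Moreover $f_i-f_{i+1}\geq f^*_i-f^*_{i+1}$, and the
inequality is strict when $i=1$.
\end{lemma}

\begin{proof}
We have $g_{j+1}\leq g_j+1$, and no entry of $g$ lies strictly between
$f^*_{i+1}$ and $f^*_i$. So once an entry of $g$ is at most $f^*_{i+1}$, all
later entries are too. This proves the first claim. It follows that
$g_i-g_{i+1}\geq f^*_i-f^*_{i+1}$, which gives the second.
\end{proof}

Thus a gap at the end of a chain of signed moves was present all along, and no
entry was ever sorted across it. For a vector of length five, put
\begin{align*}
\beta_1(f)&=3f_1-2(f_2+f_3+f_4+f_5),\\
\beta_2(f)&=3(f_1+f_2)-7(f_3+f_4+f_5),\\
\beta_3(f)&=(f_1+f_2+f_3)-9(f_4+f_5).
\end{align*}
These forms vanish on $(4,3,2,1,0)$, and are positive on the vectors subtracted
by moves of smaller multiplicity.

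\begin{lemma}\label{FiveLemma}
A partition $\lambda$ with at most five parts is good if $\beta_1(\lambda)<7$,
$\beta_2(\lambda)<18$ and $\beta_3(\lambda)<15$.
\end{lemma}

\begin{proof}
View $\lambda$ as a vector of length five, and let $f$ be the result of the
signed moves with multiplicities $\Gamma$. Then $\sum f_j=v$. By
\eqref{signed}, we may assume that $f_1>0>f_5$. If $f$ has no gap, then
$\sum|f_j|\leq3+2+1+0+1=7$, so $\sum(f_j)_+\leq(v+7)/2$ as required.

Suppose instead that $f$ has a gap, the last one being at $i$. If $i=4$, then
the fifth entry was never changed, which contradicts $f_5<0$. So $i\leq3$, and
Lemma \ref{GapLemma} gives $\beta_i(f)\leq\beta_i(\lambda)$. Since there is no
later gap, $f_j\leq4-j$ for $j>i$; in particular $f_4+f_5\leq-1$. Put
$q=f_{i+1}$, so that the first $i$ entries are at least $q+2$.
\begin{itemize}
\item If $i=3$, then $q\leq0$, and $\beta_3(f)\geq3(q+2)-9(q-1)\geq15$.
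\item If $i=2$, then $q\leq1$, and $\beta_2(f)\geq6(q+2)-7(q-1)\geq18$.
\item If $i=1$, then $f_3\leq\min\{q,1\}$, and
$\beta_1(f)\geq3(q+2)-2q-(q+1)+2=7$.
\end{itemize}
Each of these contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Proposition \ref{GoodProp}]
Write $A,B,C,D$ for $p_e,p_{e-1},p_{e-2},p_{e-3}$, so that $\pi$ begins with
$A,B,B,C,C,D$. Since $C\geq6$, we have $e\geq5$. By \eqref{recursion} and
\eqref{growth},
\begin{equation}\label{ABCD}
A\leq C+e+1,\qquad C+2\leq B\leq D+e,\qquad C\geq D+2,\qquad D\geq2e-6.
\end{equation}
In particular $A\leq2C$. If $k$ is $4$ or $5$, it follows that
$\beta_i(\lambda)\leq0$ for each $i$, and Lemma \ref{FiveLemma} applies.

Now let $k\geq6$, so that $e\geq6$. Given $\Gamma$, use its multiplicities one
at a time to make column moves, for as long as the sixth row is nonempty. Let
$\xi_1\geq\xi_2\geq\cdots$ be the columns just before such a move, and let $m$
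be its multiplicity. We claim that $\xi$ has no gap at $1$, $2$ or $3$. This
holds at the start, when the first six columns are equal. When it holds, the
move is full because $\xi_1\geq6$, and Lemma \ref{GapLemma} shows that it holds
again afterwards.

For $i\leq m$, the move takes from column $i$ its boxes in the rows
$\xi_i-m+i,\ldots,\xi_i$. By the claim these intervals are nested, and their
lengths are $m,m-1,\ldots,1$. So if row $j$ loses $\delta_j$ boxes, the nonzero
$\delta_j$ are $1,\ldots,m$ in some order, and $\delta_1=\delta_2=0$. In
particular,
$$\delta_4+\delta_5\leq7,\qquad\delta_3+\delta_4+\delta_5\leq9.$$
If $\xi_m\leq5$, the move empties the sixth row. Otherwise all the intervals
end at row $6$ or later, so that
$\delta_3\leq\delta_4\leq\delta_5\leq\delta_6\leq4$. As the nonzero values are
distinct, we then have
$$\delta_5\leq\tfrac34\delta_6,\qquad\delta_4\leq\tfrac12\delta_6,\qquad
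\delta_3\leq\tfrac14\delta_6.$$

If $\Gamma$ runs out during this process, it is nonspecial on $M_\lambda$,
since all the moves were full. If not, we arrive at a partition
$$\mu=(A,\ B,\ B-N_3,\ C-N_4,\ C-N_5),$$
and $v$ is unchanged. The moves before the last one take at most $D-1$ boxes
from the sixth row in total. Hence
$$N_4+N_5\leq\tfrac54(D-1)+7,\qquad N_3+N_4+N_5\leq\tfrac32(D-1)+9.$$
We substitute these bounds, and then eliminate $A,B,C,D$ in this order by
\eqref{ABCD}:
\begin{alignat*}{2}
\beta_1(\mu)&\leq3A-4B-4C+3D+15&&\leq12-e<7,\\
\beta_2(\mu)&\leq3A-4B-14C+\tfrac{21}2D+\tfrac{105}2&&\leq\tfrac{89}2-6e<18,\\
\beta_3(\mu)&\leq A+2B-18C+\tfrac{45}4D+\tfrac{207}4
 &&\leq\tfrac{165}4-\tfrac92e<15.
\end{alignat*}
So $\mu$ is good, and Lemma \ref{MoveLemma} gives \eqref{good} for $\lambda$.
\end{proof}

We will also meet a case with only three rows.

\begin{lemma}\label{ThreeLemma}
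Let $e\in\{5,6\}$ and $\lambda=(p_e,p_{e-1},p_{e-1})$. If
$\deg\Gamma\geq|\lambda|+6$, then $h(\lambda;\Gamma)=0$.
\end{lemma}

\begin{proof}
By \eqref{values}, $\lambda_1-\lambda_2\leq4$ and $26\leq|\lambda|\leq40$. So
$\Gamma$ has at least four points. Make the corresponding signed moves on
vectors of length three. By Lemma \ref{GapLemma}, the result $f$ has no gap.
A move of multiplicity $m$ subtracts at least $\frac9{10}\binom{m+1}2$, so
$$f_1+f_2+f_3\leq|\lambda|-\tfrac9{10}(|\lambda|+6)<0.$$
Therefore $f_1\leq0$, and \eqref{signed} finishes the proof.
\end{proof}

\section{Some series with $e\leq5$}\label{SmallSection}

Here we treat the series which are too small for the general argument. Call
$\Gamma=(4^a,3^b,2^c)$ \emph{basic} if $c=0$, or if $c\leq2$ and
$\deg\Gamma=n$. The next section will show that only these lists matter.

\begin{proposition}\label{SmallProp}
Suppose that $e\leq4$, or that $e=5$ and $a\leq1$. Then every basic $\Gamma$ is
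nonspecial on $V$, unless $e=2$ and $\Gamma=(4)$. In that case
$h(V;\Gamma)\leq1$.
\end{proposition}

\begin{proof}
We write $\to$ for row moves and $\Rightarrow$ for column moves. A label lists
the multiplicities of successive moves, and an arrow with no label is one move
of multiplicity $3$. When $d\geq e$, the symbol $k^+$ means $k$ if $d=e$, and
$k+1$ if $d>e$. Every move displayed below is full or ends at $\emptyset$. So a
chain which starts at $\kappa$ or $\pi$, and reaches $\emptyset$ by $a$
quadruple points followed by triple points, settles $(4^a,3^b)$ for all $b$.

\emph{Case 1: $c=0$ and $e\leq3$.} The case $e=0$ is trivial. For $e=1,2,3$,
the partition $\kappa$ is $(3,1)$, $(6,3,1)$, $(10,6,3,1)$. The chains
\begin{align*}
(10,6,3,1)&\xrightarrow{4}(6,3,1)\to(3,1)\to\emptyset,\\
(10,6,3,1)&\xrightarrow{3^2}(4,2,1,1)\to(1,1)\to\emptyset
\end{align*}
settle $a=0$, and also $a=1$ when $e=3$. When $e=1$, a triple point leaves no
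sections, so neither does a quadruple point. When $e=2$, a move of multiplicity
$4$ takes $\pi=(4,2,2,1,1)$ to $(1)$. Thus $h(V;4)\leq1$, and any further point
leaves no sections. When $e=3$, we have $p=(1,2,4,6,4,2,1)$, and Lemma
\ref{EndLemma} with Example \ref{EndExample} gives
$$h(V;4^2)\leq\max\{h((6,4,2,1);4)-3,\ h((4,2,1);4)\}=0.$$

\emph{Case 2: $c=0$ and $e=4$.} Here $\kappa=(14^+,10,6,3,1)$ and
$\pi=(8^+,6,6,4,4,2,2,1,1)$. For $a=0,1,2,3$ we use
\begin{align*}
\kappa&\xrightarrow{3^3}(5^+,4,3,3,1)\to(3,2^+,2,2,1)\Rightarrow(2^+,2)
 \to\emptyset,\\
\pi&\xRightarrow{4}(8^+,6,6,3,1)\to(5^+,5,4,3,1)\Rightarrow(5^+,5,2)
 \to(3,2^+,1)\to(0^+)\to\emptyset,\\
\kappa&\xrightarrow{4^2}(6^+,4,2,1,1)\to(3^+,2,1,1,1)\Rightarrow(1^+,1)
 \to\emptyset,\\
\kappa&\xrightarrow{4^3}(2^+,1,1)\to\emptyset.
\end{align*}
The last chain also shows that no sections remain when $a\geq4$.

\emph{Case 3: $c=0$ and $e=5$.} If $d\geq5$, then $\kappa=(20^+,15,10,6,3,1)$,
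and we use
\begin{align*}
\kappa&\xrightarrow{3^4}(8^+,7,6,6,3,1)\xrightarrow{3^3}(3,3,2^+,2,2,1)
 \xRightarrow{3^2}(1^+)\to\emptyset,\\
\kappa&\xrightarrow{4,3^4}(5,4^+,4,4,3,1)\xRightarrow{3^2}(5,3^+,1)\to(2,1^+)
 \to\emptyset.
\end{align*}
If $d=4$, then $\kappa=(18,14,10,6,3,1)$, and we use
\begin{align*}
\kappa&\xrightarrow{3^4}(6,6,6,6,3,1)\xrightarrow{3^2}(3,3,3,3,3,1)
 \xRightarrow{3^2}(3,1)\to\emptyset,\\
\kappa&\xrightarrow{4,3^3}(5,5,5,5,3,1)\to(5,4,3,3,2,1).
\end{align*}
The last partition is conjugate to $(6,5,4,2,1)$, so $h(V;4,3^7)=0$ by Example
\ref{EndExample}. Since $\deg(4,3^7)=52=n$, every $(4,3^b)$ is nonspecial.

\emph{Case 4: $c\in\{1,2\}$ and $10a+6b+3c=n$.} The possible values of $n$ are
$1$, $4$, $10$, $20$, $34$, $35$, $52$, $55$ and $56$. We need
$a\equiv n\pmod3$ and $10a<n$, with $a\leq1$ for the last three values. This
leaves four lists. For each one, follow the chain above with the same $d,e,a$
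to the partition shown, and finish as indicated:
$$\begin{array}[b]{lll}
n=34,&\Gamma=(4,3^3,2^2):&(5,5,2)\Rightarrow(4,2)\xrightarrow{2^2}\emptyset,\\
n=35,&\Gamma=(4^2,3^2,2):&(2,1)\xrightarrow{2}\emptyset,\\
n=52,&\Gamma=(4,3^6,2^2):&(5,5,5,5,3,1)\xRightarrow{3^3}(4,2)
 \xrightarrow{2^2}\emptyset,\\
n=55,&\Gamma=(4,3^7,2):&(2,1)\xrightarrow{2}\emptyset.
\end{array}$$
This accounts for all basic lists in the stated range.
\end{proof}

\section{Points of multiplicity at most $4$ on a general surface}
\label{MainSection}

It remains to put the pieces together.

\begin{thmA}
Let $d\geq4$. A series $\LL^d_e(4^a,3^b,2^c)$ is special if and only if it is
$\LL^d_2(4)$.
\end{thmA}

\begin{proof}
The series $\LL^d_2(4)$ has expected dimension $0$ and contains the square of
the equation of the tangent plane, so it is special. By \eqref{specialize}, it
suffices to show that in every other case $\Gamma=(4^a,3^b,2^c)$ is nonspecial
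on $V$. If $e=2$ and $a\geq1$, this follows from $h(V;4)\leq1$, so we exclude
that case from now on.

\emph{Step 1: reduction to basic lists.} Assume the result for basic lists, and
argue by induction on $c$. If $\Gamma$ is not basic, write
$\Gamma=(\Gamma',2)$ when $\deg\Gamma\neq n$, and $\Gamma=(\Gamma',2^3)$ when
$\deg\Gamma=n$. Let $W=V(-Z)$, where $Z$ is general with multiplicities
$\Gamma'$. By induction and \eqref{impose}, $W$ has the expected dimension, and
a triple point is nonspecial on $W$.

Move the origin to a general point and substitute $s\mapsto st$, so that the
order of a polynomial at the origin becomes its order in $t$. The resulting
profile $\sigma$ of $W$ satisfies $\sigma_l\leq l+1$, and a general point of
multiplicity $m$ imposes $\sigma_0+\cdots+\sigma_{m-1}$ conditions on $W$. Let
$\lambda$ be the sorted profile. By the case $m=3$, the diagram $\lambda$
contains or is contained in $(3,2,1)$.

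If $\deg\Gamma\neq n$, then $|\lambda|\neq3$, so $\lambda$ is neither $(3)$ nor
$(1,1,1)$. Hence $\lambda$ contains or is contained in $(2,1)$, and a double
point is nonspecial on $W$.

If $\deg\Gamma=n$, then $\dim W=9$. Here $e\neq2$, since $6b+3c\neq10$. So
induction also gives $h(W;4)=0$, which forces $\sigma=(1,2,3,3)$. The chain
$$(3,3,2,1)\xrightarrow{2}(2,2,1,1)\xRightarrow{2^2}\emptyset$$
now shows that $h(W;2^3)=0$. In both cases $\Gamma$ is nonspecial on $V$.

\emph{Step 2: reserving points for the two ends.} Let $\Gamma$ be basic. By
Proposition \ref{SmallProp}, we may assume that $e\geq6$, or that $e=5$ and
$a\geq2$. If $\deg\Gamma<n$, add quadruple points and at most nine simple
points to make the degree exactly $n$. If the enlarged list imposes independent
conditions, so does the original one. Thus we may assume $\deg\Gamma\geq n$,
and it suffices to prove $h(p;\Gamma)=0$.

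If $\Gamma$ has at least two quadruple points, put $\Theta=(4)$, $l=3$ and
$w=3$. Otherwise $e\geq6$, so $n\geq74$, and the triple points contribute at
least $74-10-6-9=49$ to $\deg\Gamma$. There are then more than six of them, and
we put $\Theta=(3^3)$, $l=4$ and $w=5$. In either case we can write
$\Gamma=(\Gamma_0,\Theta,\Theta)$. By Example \ref{EndExample} and
\eqref{growth},
$$h((p_0,\ldots,p_{l-1},w);\Theta)=0,\qquad
\deg\Theta=p_0+\cdots+p_{l-1}+w,$$
and we have $w\geq3$, $p_l-w\geq3$ and $e\geq l+2$.

\emph{Step 3: the middle rows.} Apply Lemma \ref{EndLemma} to $p$, reverse the
two resulting sequences, and apply it again. We obtain
$$h(p;\Gamma)\leq\max_\rho\,\bigl(h(\rho;\Gamma_0)-\alpha\bigr).$$
Here $\rho$ runs over the four sequences $(p_i,\ldots,p_{2e-j})$ with
$i,j\in\{l,l+1\}$, and $\alpha=\nu w$, where $\nu$ is the number of the indices
$i,j$ which equal $l$. We must check that $h(\rho;\Gamma_0)\leq\alpha$ for each
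$\rho$. Counting boxes gives
$$v:=|\rho|-\deg\Gamma_0=(n-\deg\Gamma)+\alpha-(2-\nu)(p_l-w)
\leq\alpha-3(2-\nu).$$
Since $\alpha\geq3\nu$, we have both $v\leq\alpha$ and $v\leq2\alpha-6$.

Sorting $\rho$ gives the first $k=2e+1-i-j$ parts of $\pi$. These parts are all
at least $6$, and $k\geq3$. If $k\geq4$, then Proposition \ref{GoodProp} yields
$$h(\rho;\Gamma_0)\leq\max\Bigl\{0,\ v,\ \frac{v+7}2\Bigr\}
\leq\alpha+\frac12,$$
which suffices because the left side is an integer. If $k=3$, then
$e=l+2\in\{5,6\}$ and $\nu=0$. So $v\leq-6$, and $h(\rho;\Gamma_0)=0$ by Lemma
\ref{ThreeLemma}.
\end{proof}

\end{document}
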